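\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\proof}{\paragraph{Proof:}}
\newcommand{\qed}{Q.E.D.\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\st{{\rm st}}
\def\bar{\overline}

\begin{document}
\title{A Harnack estimate and $J$-complex discs attached to tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract. We give a short self-contained proof of the theorem of Sukhov and Tumanov on filling tori fibered over the circle by $J$-complex discs. Existence, uniqueness, smoothness, and disjointness of the discs all come from one linear estimate and the inverse function theorem.

MSC: 32Q65, 30E25, 32H02.

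Key words: $J$-complex disc, Levi-flat hypersurface, Riemann-Hilbert problem, Harnack inequality.

\section{Introduction}

A torus in $\C^2$ that is fibered over the unit circle by curves surrounding the origin bounds a solid torus foliated by holomorphic discs. Sukhov and Tumanov \cite{ST} extended this fact to almost complex structures for which the vertical lines are complex. In this paper we derive their result (Theorem \ref{main}) from a Harnack estimate whose proof takes a few lines.

Let $\D\subset\C$ be the unit disc, $b\D$ its boundary, and $\C^*=\C\setminus\{0\}$. Smooth means $C^\infty$, up to the boundary if there is one. An almost complex structure $J$ on $\bar\D\times\C$ has {\it complex matrix} $A$ if at every point the map $V\mapsto V+A\bar V$ is an isomorphism from $(\C^2,J_\st)$ to $(\C^2,J)$. Then the {\it $J$-complex discs} are the solutions $Z=(z,w):\bar\D\to\bar\D\times\C$ of
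\begin{equation}\label{CR}
Z_{\bar\zeta}=A(Z)\,\bar{Z_\zeta}.
\end{equation}
We deal with matrices of the form
\begin{equation}\label{abc}
A=\begin{pmatrix}a&0\\ b&c\end{pmatrix},\qquad |a|<1,\quad |c|<1.
\end{equation}
A real hypersurface is {\it Levi-flat} if it is foliated by $J$-complex curves.

\begin{theorem}\label{main}
Let $J$ be a smooth structure on $\bar\D\times\C$ with matrix (\ref{abc}). Assume that $|a|,|c|\le a_0<1$ and $|b|\le b_0|w|$ for some constants $a_0,b_0$. Let $\gamma_z$, $z\in b\D$, be a smooth family of smooth Jordan curves surrounding $0$, and put $\Lambda=\{(z,w):z\in b\D,\ w\in\gamma_z\}$.
\begin{itemize}
\item[(i)] For each $P\in\Lambda$ there is a smooth $J$-complex disc $f$, with $f(1)=P$ and $f(b\D)\subset\Lambda$, that embeds $\bar\D$ onto the graph of a smooth function $\bar\D\to\C^*$. It is unique up to parametrization. More precisely, let $\tilde f:\bar\D\to\bar\D\times\C^*$ be any $J$-complex disc of class $W^{1,p}$, $p>2$, with $\tilde f(1)=P$ and $\tilde f(b\D)\subset\Lambda$. Then $\tilde f=f\circ m$ with $m$ holomorphic, and $m$ is an automorphism of $\D$ if $\tilde f$ is injective.
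\item[(ii)] These discs are pairwise disjoint and form a smooth one-parameter family. Their union $\Gamma$ is a smooth Levi-flat hypersurface with boundary $\Lambda$. The discs are continuous functions of $A$ and of the curves $\gamma_z$.
\item[(iii)] If $|w|\le r$ on $\Lambda$, then $|w|\le Cr$ on $\Gamma$, where $C$ is determined by $a_0$ and $b_0$.
\end{itemize}
\end{theorem}

Continuity refers to uniform convergence of all derivatives on compact sets. In \cite{ST} it is assumed that $a(z,0)=b(z,0)=0$ and that the first derivatives of $a,b,c$ in $w,\bar w$ are bounded. This implies $|b|\le b_0|w|$, so the above statement contains Theorem 1.1 of \cite{ST}.

The case $A=0$ is due to Shnirelman \cite{Sh} and Forstneri\v c \cite{Fo}; see \v Cerne \cite{Ce} for bordered Riemann surfaces. The proof in \cite{ST} straightens the torus and takes the logarithm of $w$, which leads to a quasi-linear Beltrami equation. We borrow this reduction. After it, \cite{ST} relies on several separate theories. Existence, uniqueness, and continuous dependence are quoted from Monakhov \cite{Mo}. Smoothness comes from the boundary regularity theorem of Ivashkovich and Sukhov \cite{IS}, and disjointness from positivity of intersections. The smoothness of $\Gamma$ and the maximum principle use factorization through a Beltrami homeomorphism.

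We need none of these. The Harnack estimate (Proposition \ref{harnack}) shows that the non-linear operator of the problem is a diffeomorphism of Banach spaces, and that distinct solutions stay a definite distance apart. Regularity follows by letting the automorphisms of the disc act on this diffeomorphism. The only substantial analytic input is the Calder\'on-Zygmund inequality.

The ingredients have well-known origins. The Harnack estimate is a quantitative form of the similarity principle of Bers and Vekua \cite{Ve}; a qualitative form serves in \cite{ST} to prove that $\Gamma$ is immersed. Global inversion from a priori bounds goes back to Hadamard and Caccioppoli. Deducing regularity from the implicit function theorem is the parameter trick of Angenent \cite{An}. Our contribution is to arrange them so that they give the whole theorem. We also prove two classical facts that \cite{ST} quotes or takes for granted, namely the uniformization of a smooth disc and the straightening of the torus.

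\section{The Harnack estimate and the Beltrami equation}

For $p>2$, the space $W^{1,p}(\D)$ is a Banach algebra embedded in $C(\bar\D)$. We write $\|\cdot\|$ for its norm and $\|\cdot\|_p$ for the norm of $L^p=L^p(\D)$. Put
$$
X=\{v\in W^{1,p}(\D):\Re v|_{b\D}=0\},\qquad
\ell(v)=\frac1{2\pi}\int_0^{2\pi}\Im v(e^{i\theta})\,d\theta .
$$
For $v\in X$, the function $\Im v$ attains its mean value on $b\D$, and $\Re v$ is a limit of test functions in $W^{1,p}$. Therefore
\begin{equation}\label{basic}
\min_{\bar\D}|v|\le|\ell(v)|,\qquad
\int_\D(|v_z|^2-|v_{\bar z}|^2)=\int_\D d\,\Re v\wedge d\,\Im v=0.
\end{equation}

We start from the classical linear problem \cite{Ve}; compare Proposition 2.1(i) of \cite{ST}.

\begin{proposition}\label{linear}
Let $0\le k<1$, and let $p>2$ be sufficiently close to $2$, depending on $k$. For every measurable $q$ with $|q|\le k$, every $h\in L^p$, and every $\tau\in\R$, there is a unique $v\in X$ with $v_{\bar z}-qv_z=h$ and $\ell(v)=\tau$. Moreover, $\|v-i\tau\|\le C(k,p)\|h\|_p$.
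\end{proposition}

\proof
Let $T\omega=(\pi z)^{-1}*\omega$ be the Cauchy-Green transform of $\omega\in L^p$. It satisfies $(T\omega)_{\bar z}=\omega$ in $\D$, is holomorphic outside $\bar\D$, and vanishes at infinity. By the Calder\'on-Zygmund inequality, $T:L^p\to W^{1,p}(R\D)$ is bounded for all $R$ and $2<p<\infty$ (see \cite{Ve}). Hence
$$
T_0\omega(z)=T\omega(z)-\bar{T\omega(1/\bar z)}
$$
defines a bounded operator $L^p\to X$ with $(T_0\omega)_{\bar z}=\omega$ and $\ell(T_0\omega)=0$. Holomorphic elements of $X$ are constant, so every $v\in X$ equals $T_0v_{\bar z}+i\ell(v)$. Thus the problem amounts to $\omega-qS\omega=h$, where $\omega=v_{\bar z}$ and $S\omega=(T_0\omega)_z$.

The real-linear operator $S$ is bounded on $L^4$, and by (\ref{basic}) it preserves the $L^2$ norm. The Riesz-Thorin theorem, applied to its complexification, gives $k\|S\|_{L^p\to L^p}<1$ for $p$ close to 2. The Neumann series now solves the equation, with the stated bound. \qed

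From now on $p$ is as in Proposition \ref{linear}. The next estimate is our main tool.

\begin{proposition}\label{harnack}
Suppose that $v\in X$ satisfies
$$
|v_{\bar z}|\le k|v_z|+g|v|+h\quad\mbox{a.e.},
$$
where $g,h\in L^p$ are non-negative. Then
$$
\|v\|\le C\Big(\min_{\bar\D}|v|+\|h\|_p\Big),
$$
where $C$ depends only on $k$, $p$, and an upper bound for $\|g\|_p$.
\end{proposition}

\proof
Write $v_{\bar z}=qv_z+g_1v+h_1$ with measurable coefficients such that $|q|\le k$, $|g_1|\le g$, $|h_1|\le h$. By Proposition \ref{linear} there is $s\in iX$ with $s_{\bar z}-qs_z=g_1$ and $\|s\|\le C$. Since $s$ is real on $b\D$, the function $y=e^{-s}v$ belongs to $X$. It satisfies $y_{\bar z}-qy_z=e^{-s}h_1$. By Proposition \ref{linear} again, $y$ differs from a constant by at most $C\|h\|_p$ in norm. Hence $\|y\|\le C(\min|y|+\|h\|_p)$. It remains to note that $\|e^{\pm s}\|\le C$. \qed

For part (iii) of the theorem we need a maximum principle.

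\begin{proposition}\label{max}
If $u\in C^1(\bar\D)$ and $|u_{\bar z}|\le k|u_z|+B$ with constants $k<1$ and $B$, then $\max_{\bar\D}\Re u\le\max_{b\D}\Re u+C(k,B)$.
\end{proposition}

\proof
Write $u_{\bar z}=qu_z+h$ with $|q|\le k$, $|h|\le B$, and choose $s\in X$ with $s_{\bar z}-qs_z=h$ and $|s|\le C(k,B)$. Then $y=u-s$ satisfies $y_{\bar z}=qy_z$. Put $M=\max_{b\D}\Re u$ and apply (\ref{basic}) to $v=(\Re y-M)^++i\,\Im y\in X$. We get
$$
\int_{\{\Re y>M\}}(1-|q|^2)|y_z|^2=0 .
$$
So $dy=0$ a.e. on this set. Hence $(\Re y-M)^+$ is constant, and therefore zero. \qed

We now turn to the quasi-linear equation
\begin{equation}\label{QL}
u_{\bar z}=F(z,u,u_z),\qquad F(z,u,\xi)=\mu(z,u)\xi+\nu(z,u)\bar\xi+\beta(z,u).
\end{equation}
Its coefficients are assumed smooth on $\bar\D\times\C$, with $|\mu|+|\nu|\le k<1$ and $|\beta|\le B$. Put
$$
Nu=u_{\bar z}-F(z,u,u_z),\qquad \Phi(u)=(Nu,\ell(u)).
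$$
The map $\Phi:X\to L^p\times\R$ is smooth, because composition with a smooth function is a smooth operation on $C(\bar\D)$.

\begin{proposition}\label{diffeo}
The map $\Phi$ is a diffeomorphism of $X$ onto $L^p\times\R$. In particular, for each $\tau\in\R$ the equation (\ref{QL}) has exactly one solution $u(\cdot,\tau)\in X$ with $\ell(u)=\tau$. For every $R$ there is a constant $C$ such that
\begin{equation}\label{apart}
|\tau-\sigma|\le C\,|u(z,\tau)-u(z,\sigma)|\qquad(z\in\bar\D,\quad|\tau|,|\sigma|\le R).
\end{equation}
\end{proposition}

\proof
Since $|u_{\bar z}|\le k|u_z|+B+|Nu|$, Proposition \ref{harnack} and (\ref{basic}) give
\begin{equation}\label{bound}
\|u\|\le C(1+\|\Phi(u)\|).
\end{equation}
If $\|u\|,\|\tilde u\|\le R$, then $v=u-\tilde u$ satisfies
$$
|v_{\bar z}|\le k|v_z|+C_R(1+|\tilde u_z|)|v|+|Nu-N\tilde u|.
$$
Proposition \ref{harnack} and (\ref{basic}) now give, with a new constant $C_R$,
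\begin{equation}\label{lip}
\|u-\tilde u\|\le C_R\Big(\min_{\bar\D}|u-\tilde u|+\|Nu-N\tilde u\|_p\Big)
\le C_R\|\Phi(u)-\Phi(\tilde u)\|,
\end{equation}
where $L^p\times\R$ carries the sum norm. Thus $\Phi$ is injective. Its range is closed: if $\Phi(u_n)$ converges, then $u_n$ is bounded by (\ref{bound}) and Cauchy by (\ref{lip}).

Letting $\tilde u\to u$ along a line in (\ref{lip}), we obtain $\|v\|\le C\|d\Phi(u)v\|$ for all $v\in X$. The same bound holds, with the same constant, when $F$ is replaced by $tF$, $0\le t\le1$. For $t=0$ the differential is invertible by Proposition \ref{linear}. Invertibility persists along a segment of operators that are uniformly bounded below (the method of continuity, \cite{GT}, Theorem 5.2), so $d\Phi(u)$ is invertible. By the inverse function theorem $\Phi$ is a local diffeomorphism. Its range is then open as well as closed, so $\Phi$ is onto.

Finally, (\ref{apart}) follows from (\ref{bound}) and the first inequality in (\ref{lip}), applied to two solutions. \qed

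Since $p$ may be decreased, the solution is unique in every class $W^{1,p}$, $p>2$.

\begin{proposition}\label{smooth}
The function $u(z,\tau)$ is smooth on $\bar\D\times\R$. It depends continuously on $(\mu,\nu,\beta)$, and smoothly on any finite-dimensional parameter on which these coefficients depend smoothly.
\end{proposition}

\proof
For $m$ in the Lie group ${\rm Aut}(\D)$ and $U\in X$, put
$$
\Phi_m(U)=\Big(U_{\bar z}-\bar{m'}\,F(m,U,U_z/m'),\ \ell(|m'|U)\Big).
$$
This expression is smooth in $(m,U)$, and $\Phi_m(u\circ m)=(\bar{m'}\,(Nu)\circ m,\ \ell(u))$. Hence each $\Phi_m$ is a diffeomorphism. By the implicit function theorem, the map
\begin{equation}\label{orbit}
(m,\tau)\mapsto\Phi_m^{-1}(0,\tau)=u(m(\cdot),\tau)\in X\subset C(\bar\D)
\end{equation}
is smooth. Take $m(z)=(z+\lambda)/(1+\bar\lambda z)$ and evaluate at $z=0$. This shows that $u(\lambda,\tau)$ is smooth on $\D\times\R$. Next take for $m$ the rotations. This shows that, in polar coordinates $z=re^{i\theta}$, all derivatives $\partial_\theta^j\partial_\tau^lu$ are continuous on $\bar\D\times\R$.

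In these coordinates (\ref{QL}) is a real-affine equation for $u_r$. Its linear part $\frac12(e^{i\theta}u_r-\mu e^{-i\theta}u_r-\nu e^{i\theta}\bar{u_r})$ is invertible because $k<1$. Thus
$$
u_r=G(z,u,u_\theta),
$$
where $G$ is smooth for $1/2\le|z|\le1$. Differentiating, we express every derivative of $u$ of order $n+1$ in $r$ as a smooth function of $z$ and of derivatives of order at most $n$ in $r$. By induction, all derivatives extend continuously to $b\D\times\R$.

A smooth parameter is treated in the same way as $\tau$. Also, $\Phi_m(U)$ and all its derivatives in $(m,U)$ are jointly continuous in $(m,U)$ and the coefficients. By the implicit function theorem with a parameter and by uniqueness, the map (\ref{orbit}) and its derivatives depend continuously on the coefficients. So do the derivatives of $u$, which we have just computed from them. \qed

We note that if the coefficients converge only locally uniformly, with fixed $k$ and $B$, then (\ref{bound}) and (\ref{lip}) still give convergence of the solutions in $W^{1,p}$.

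The following form of the Riemann mapping theorem is classical; see \cite{Ve}, and \cite{ES,BG} for dependence on parameters. It is a quick consequence of the linear case of the above. The first substitution in the proof is taken from \cite{Ah}.

\begin{corollary}\label{riemann}
For every smooth $q$ on $\bar\D$ with $|q|<1$ there is a smooth diffeomorphism $\zeta$ of $\bar\D$ with $\zeta_{\bar z}=q\zeta_z$ and $\zeta(0)=0$. It can be chosen to depend continuously on $q$ and smoothly on parameters.
\end{corollary}

\proof
Propositions \ref{diffeo} and \ref{smooth} solve $s_{\bar z}=qs_z+Q$, for smooth $Q$, with prescribed smooth boundary values of $\Re s$ or $\Im s$ and with the required dependence on the data. To see this, subtract an extension of the boundary values and multiply by $i$ if necessary.

Solve $s_{\bar z}=qs_z+q_z$ with $\Im s=-\arg(1-q\bar z^2)$ on $b\D$. The form $e^s(dz+q\,d\bar z)$ is closed, so it equals $d\xi$ for an orientation preserving immersion $\xi$ with $\xi(0)=0$. On $b\D$ the vector $\xi_\theta=ize^s(1-q\bar z^2)$ is a positive multiple of $iz$. So $\xi|_{b\D}$ is a simple convex curve, and $\xi$ is an embedding by a degree count.

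Now solve $\sigma_{\bar z}=q\sigma_z$ with $\Re\sigma=-\log|\xi|$ on $b\D$, and put $\zeta=\xi e^\sigma$. As a function of $\xi$, it is holomorphic, has one simple zero, and has modulus one on the boundary. Hence it is a conformal map onto $\D$. Its derivative is non-zero on the boundary by the Hopf lemma. \qed

The last two propositions carry out the reduction of \cite{ST} to the equation (\ref{QL}).

\begin{proposition}\label{graph}
Let $J$ have matrix (\ref{abc}). The graph of a function $u(z)$ has $J$-invariant tangent planes if and only if $u$ satisfies an equation of the form (\ref{QL}), whose coefficients are smooth functions of $a,b,c$ with
\begin{equation}\label{coeff}
|\mu|+|\nu|=\frac{|a|+|c|}{1+|ac|}<1,\qquad|\beta|\le\frac{|b|}{1-|ac|}.
\end{equation}
If $u$ is a smooth solution and $(\varphi,u\circ\varphi+v)$ is a $J$-complex disc of class $W^{1,p}$, then for some constant $C$
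\begin{equation}\label{compare}
|v_{\bar\zeta}|\le|c|\,|v_\zeta|+C|\varphi_\zeta|\,|v|.
\end{equation}
\end{proposition}

\proof
Put $E(z,w)=b+c\,\bar{(u_z+\bar au_{\bar z})}-(u_{\bar z}+au_z)$, where $a,b,c$ are evaluated at $(z,w)$ and the derivatives of $u$ at $z$. By the chain rule, the system (\ref{CR}) for $Z=(\varphi,u\circ\varphi+v)$ reads
\begin{equation}\label{split}
\varphi_{\bar\zeta}=a(Z)\,\bar{\varphi_\zeta},\qquad
v_{\bar\zeta}=c(Z)\,\bar{v_\zeta}+E(Z)\,\bar{\varphi_\zeta}.
\end{equation}
Taking $v=0$ and $\varphi_\zeta\ne0$ at a point, we see that the tangent plane of the graph is $J$-invariant exactly when $E(z,u(z))=0$. Solving this for $u_{\bar z}$ gives (\ref{QL}) with
$$
\mu=-\frac{a(1-|c|^2)}{1-|ac|^2},\qquad
\nu=\frac{c(1-|a|^2)}{1-|ac|^2},\qquad
\beta=\frac{b+ac\bar b}{1-|ac|^2},
$$
whence (\ref{coeff}). If the smooth function $E$ vanishes on the graph, then $|E(Z)|\le C|v|$, and (\ref{split}) implies (\ref{compare}). \qed

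\begin{proposition}\label{straight}
Under the hypotheses of Theorem \ref{main} there is a smooth covering $\Psi:\bar\D\times\C\to\bar\D\times\C^*$ of the form $\Psi(z,u)=(z,H_z(e^u))$, where the $H_z$ are diffeomorphisms of $\C^*$, such that $\Psi^{-1}(\Lambda)=b\D\times i\R$. The matrix of $\Psi^*J$ has the form (\ref{abc}), is $2\pi i$-periodic in $u$, and its entries satisfy $\sup|a|<1$, $\sup|c|<1$, $\sup|b|<\infty$.
\end{proposition}

\proof
For $z\in b\D$ let $\phi_z$ be the conformal map of $\D$ onto the interior $\Omega_z$ of $\gamma_z$ with $\phi_z(0)=0$, $\phi_z'(0)>0$. These maps form a smooth family of embeddings of $\bar\D$. Indeed, by the smooth Schoenflies theorem and isotopy extension, there is locally in $z$ a smooth family of orientation preserving diffeomorphisms $\psi_z:\bar\D\to\bar\Omega_z$ fixing $0$. If $\zeta_z$ is given by Corollary \ref{riemann} for the Beltrami coefficient of $\psi_z$, then $\phi_z$ is $\psi_z\circ\zeta_z^{-1}$ up to a rotation of $\D$.

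The maps $w\mapsto\phi_z'(0)^{t-1}\phi_z(tw)/t$, $0\le t\le1$, give a smooth isotopy in $\C^*$ from the unit circle to $\gamma_z$. Extend its velocity to a vector field on $\C^*$, smooth in $(z,t)$ and supported in a fixed compact set. Let $H_{z,t}$ be the flow. For $z\in b\D$ and $0\le r\le1$ put $H_{rz}=H_{z,\chi(r)}$, where $\chi:[0,1]\to[0,1]$ is smooth, vanishes near $0$, and $\chi(1)=1$. Then $\Psi^{-1}(\Lambda)=b\D\times i\R$, and $\Psi(z,u)=(z,e^u)$ for large $|\Re u|$.

The map $V\mapsto d\Psi^{-1}(V+A\bar V)$ intertwines $J_\st$ and $\Psi^*J$. It is block triangular, and its diagonal blocks preserve orientation. So it has the form $M_1V+M_2\bar V$ with lower triangular complex matrices such that $|(M_2)_{jj}|<|(M_1)_{jj}|$. Hence the complex matrix of $\Psi^*J$ is $M_2\bar M_1^{\,-1}$, which has the form (\ref{abc}). Where $\Psi(z,u)=(z,e^u)$, its entries are
\begin{equation}\label{log}
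a,\qquad b/w,\qquad c\,\bar w/w\qquad(w=e^u),
\end{equation}
and these obey the required bounds. The remaining region is compact modulo the period $2\pi i$. \qed

\section{Proof of the main theorem}

We work in the coordinates $(z,u)$ of Proposition \ref{straight}; until the last paragraph, $a,b,c$ refer to $\Psi^*J$. By Proposition \ref{graph}, the $J$-complex graphs in $\bar\D\times\C^*$ with boundary in $\Lambda$ are the images under $\Psi$ of the graphs of solutions $u\in X$ of (\ref{QL}). The coefficients are $2\pi i$-periodic in $u$, and by (\ref{coeff}) they satisfy $|\mu|+|\nu|\le k<1$ and $|\beta|\le B$.

Propositions \ref{diffeo} and \ref{smooth} show that the solutions of class $W^{1,p}$, $p>2$, are exactly the members of a smooth family $u(z,\tau)$. By uniqueness,
\begin{equation}\label{period}
u(z,\tau+2\pi)=u(z,\tau)+2\pi i.
\end{equation}
Consider the smooth map
$$
\bar\D\times(\R/2\pi\Z)\to\bar\D\times\C^*,\qquad(z,\tau)\mapsto\Psi(z,u(z,\tau)).
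$$
By (\ref{apart}) we have $\partial u/\partial\tau\ne0$, so this map is an immersion. It is also injective. Indeed, if $u(z,\tau)=u(z,\sigma)+2\pi in$, then $\tau=\sigma+2\pi n$ by (\ref{period}) and (\ref{apart}). For $z\in b\D$, the relation (\ref{period}) shows that $u(z,\cdot)$ maps $\R$ onto $i\R$. Thus the image $\Gamma$ is a smoothly embedded solid torus with boundary $\Lambda$. It is foliated by disjoint $J$-complex graphs that miss $\bar\D\times\{0\}$, and in particular it is Levi-flat.

To parametrize a leaf, apply Corollary \ref{riemann} with $q(z)=-a(z,u(z,\tau))$. The inverse $\varphi$ of the resulting diffeomorphism satisfies $\varphi_{\bar\zeta}=a\,\bar{\varphi_\zeta}$. By (\ref{split}), $f=\Psi(\varphi,u(\varphi,\tau))$ is a $J$-complex embedding, and it depends smoothly on $\tau$. For the leaf through $P$, a rotation of $\D$ gives $f(1)=P$.

Now let $\tilde f$ be as in (i). Lift it to a disc $(\tilde\varphi,U)$ in the coordinates $(z,u)$, and choose $\tau$ so that $U(1)=u(\tilde\varphi(1),\tau)$. Then $v=U-u(\tilde\varphi,\tau)$ belongs to $X$, vanishes at $1$, and satisfies (\ref{compare}). Decreasing $p$ if necessary, we apply Proposition \ref{harnack} with $k=\sup|c|$, $g=C|\tilde\varphi_\zeta|$, $h=0$, and obtain $v=0$. So $\tilde f$ takes values in the leaf through $P$, and $m=f^{-1}\circ\tilde f$ is holomorphic. It is continuous on $\bar\D$ and maps $b\D$ to $b\D$, so it is an automorphism if it is injective. This proves (i).

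In (ii) only the continuous dependence remains. A torus close to $\Lambda$ is given in our coordinates by $\Re u=\rho(z,\Im u)$, $z\in b\D$, where $\rho$ is small and $2\pi$-periodic in $\Im u$. Fix a real cut-off function $\eta$ with compact support in $(\bar\D\setminus\{0\})\times\R$ and equal to $1$ on $b\D\times\{0\}$. The composition of $\Psi$ with
$$
(z,u)\mapsto\big(z,\ u+\eta(z,\Re u)\,\rho(z/|z|,\Im u)\big)
$$
has the properties in Proposition \ref{straight} for the new torus. With this choice, the covering and the coefficients of (\ref{QL}) depend continuously on $A$ and the curves $\gamma_z$. By Proposition \ref{smooth} and Corollary \ref{riemann}, so do the leaves and their parametrizations. Since $\partial u/\partial\tau\ne0$, the same is true of the disc through a continuously varying point $P$.

Finally, let $w(z)$ be a leaf in the original coordinates. By (\ref{log}) and (\ref{coeff}), the function $u=\log w$ satisfies
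$$
|u_{\bar z}|\le\frac{2a_0}{1+a_0^2}\,|u_z|+\frac{b_0}{1-a_0^2}.
$$
Proposition \ref{max} gives $\max_{\bar\D}|w|\le C(a_0,b_0)\max_{b\D}|w|$, which is (iii). Q.E.D.

\begin{thebibliography}{99}
\bibitem{Ah} L. Ahlfors, {\it Lectures on quasiconformal mappings}, Van Nostrand, 1966.

\bibitem{An} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A {\bf 115} (1990), 91--107.

\bibitem{BG} F. Bertrand and X. Gong, Dirichlet and Neumann problems for planar domains with parameter, Trans. Amer. Math. Soc. {\bf 366} (2014), 159--217.

\bibitem{Ce} M. \v Cerne, Nonlinear Riemann-Hilbert problem for bordered Riemann surfaces, Amer. J. Math. {\bf 126} (2004), 65--87.

\bibitem{ES} C. Earle and A. Schatz, Teichm\"uller theory for surfaces with boundary, J. Differential Geom. {\bf 4} (1970), 169--185.

\bibitem{Fo} F. Forstneri\v c, Polynomial hulls of sets fibered over the circle, Indiana Univ. Math. J. {\bf 37} (1988), 869--889.

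\bibitem{GT} D. Gilbarg and N. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{IS} S. Ivashkovich and A. Sukhov, Schwarz reflection principle, boundary regularity and compactness for $J$-complex curves, Ann. Inst. Fourier {\bf 60} (2010), 1489--1513.

\bibitem{Mo} V. N. Monakhov, {\it Boundary-value problems with free boundaries for elliptic systems of equations}, Transl. Math. Monographs 57, Amer. Math. Soc., 1983.

\bibitem{Sh} A. I. Shnirelman, The degree of a quasiruled mapping and a nonlinear Hilbert problem, Mat. Sb. {\bf 89} (1972), 366--389.

\bibitem{ST} A. Sukhov and A. Tumanov, Boundary value problems and $J$-complex curves, arXiv:1103.0324.

\bibitem{Ve} I. N. Vekua, {\it Generalized analytic functions}, Pergamon, 1962.
\end{thebibliography}
\end{document}
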